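\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\setenumerate[1]{label=$(\arabic*)$,leftmargin=*}
\setitemize[1]{label=$-$,leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\aut{\mathcal{A}}
\newcommand\In{\mathsf{In}}
\newcommand\Out{\mathsf{Out}}
\newcommand\eps{\varepsilon}
\newcommand\Explore{\textsf{Explore}}

\title[The time complexity of piecewise testable separation]{The time
complexity of separating regular languages by piecewise testable languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been known since 2013 that one can test in polynomial time whether the
languages of two nondeterministic automata are separated by some piecewise
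testable language. We study the degree of the polynomial. For automata of size
$N$, we give an algorithm running in time $O(N^{\omega(1,2,1)+\eps})$, which is
$O(N^{25/8+\eps})$ with the current bounds on matrix multiplication. We show
that time $O(N^{3-\eps})$ would exponentially improve on exhaustive search for
the satisfiability of CNF formulas of unbounded width, and even of branching
programs. When one automaton has at most $N^\gamma$ states with
$\gamma\leq1/2$, our upper and lower bounds meet at the exponent $2+\gamma$.
Without fast matrix multiplication we obtain time $O(N^4)$, whose exponent is
optimal under the combinatorial clique hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The separation problem}
A language $L$ \emph{separates} $L_1$ from $L_2$ when it contains $L_1$ and
avoids $L_2$. Once a class of simple languages has been chosen, one may ask
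whether two given regular languages have a separator in that class, and how
much it costs to find out. This paper is about the cost, for the class of
\emph{piecewise testable} (PT) languages of Simon~\cite{Simon}. These are the
finite Boolean combinations of languages $A^*a_1A^*\cdots A^*a_kA^*$, or
equivalently the languages definable in $\mathcal{B}\Sigma_1(<)$.

\subsection*{Earlier algorithms}
The algebraic method of Almeida and Zeitoun~\cite{AZ} decides PT-separability
in time polynomial in the number of states, but exponential in the number of
letters. Van Rooijen and Zeitoun~\cite{vRZ} removed the exponential: their main
theorem is that the problem is in PTIME for nondeterministic automata (NFAs).
This work was extended with Place in~\cite{PvRZ}, and the same theorem was
found independently by Czerwi\'nski, Martens and Masopust~\cite{CMM}.
Masopust~\cite{Mas} later proved that the problem is PTIME-complete.

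None of these papers aims at a small exponent. For automata with $n$ states,
the algorithm of~\cite{vRZ,PvRZ} runs a test on each of $n^6$ tuples of states.
Some of this work can be shared. However, both this algorithm and that
of~\cite{CMM} build a relation between pairs of states, which may have order
$n^4$ elements even for sparse automata. We know of no earlier algorithm that
gets below this barrier for general alphabets, and of no lower bound beyond
those inherited from intersection emptiness, for which see~\cite{CR}.

\subsection*{The exponent of the problem}
Suppose that the two automata have total size $N$, and that the smaller one has
at most $N^\gamma$ states, where $0<\gamma\leq1$. The general case is
$\gamma=1$. We show that PT-separability can be decided in essentially the time
of \emph{one} Boolean matrix product with dimensions $N$, $N^{1+\gamma}$ and
$N^\gamma$ (Theorem~\ref{thm:upper}). We then prove conditional lower bounds
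(Theorem~\ref{thm:lower}). The resulting exponents of $N$, up to an arbitrarily
small $\eps$, are as follows.

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{l|c|c}
 & upper bound & lower bound\\\hline
all algorithms, $\gamma\leq1/2$ & $2+\gamma$ & $2+\gamma$\\
all algorithms, $1/2\leq\gamma\leq1$ & $2+\gamma+(2\gamma-1)/8$ & $2+\gamma$\\
combinatorial algorithms & $2+2\gamma$ & $2+2\gamma$
\end{tabular}
\end{center}

\noindent
The lower bounds already hold for deterministic automata whose only cycles are
self-loops, over $O(\log N)$ letters. For $\gamma>1/2$ we do not determine the
exponent of general algorithms: at $\gamma=1$, it is only located between $3$
and $25/8$.

Several standard hardness hypotheses were reported false in 2026, including the
Strong Exponential Time Hypothesis for bounded clause width, and the $k$-Clique
Hypothesis for general algorithms (see the account in~\cite{Unp}). We rely on
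none of these, and we state our lower bounds as reductions. The first two lines
of the table assume that for no $\delta>0$ can the satisfiability of CNF
formulas of \emph{unbounded} width, with $\ell$ variables and size $S$, be
decided in time $2^{(1-\delta)\ell}S^{O(1)}$. This hypothesis is
from~\cite{Cygan} and remains open~\cite{MIT}. Its weaker form for branching
programs, in the style of~\cite{AHVW}, is enough for us. The last line assumes
that combinatorial algorithms need time $\nu^{k-o(1)}$ to detect a $k$-clique
among $\nu$ vertices~\cite{ABV}. As usual, ``combinatorial'' informally excludes
fast matrix multiplication and related algebraic methods.

We start from the criterion for non-separability of~\cite{vRZ,PvRZ,CMM}, which
is a reachability question on pairs of states. The key argument is that these
pairs can be topologically sorted in such a way that \emph{every interval of
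the order is covered by logarithmically many rectangles of comparable area}.
All moves within an interval can then be performed by a few matrix products.

Some ingredients are borrowed. The order comes from running the alphabet
refinement of~\cite{vRZ} on all pairs at once, much as in the emptiness test
for Streett automata~\cite{EL}. Combining recursion on intervals with matrix
products goes back at least to Valiant's parser~\cite{Val}. Our reductions use
the split-and-list method of Williams~\cite{Wil}, which was applied to the
intersection of automata by Wehar~\cite{Weh}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we use.
Section~\ref{sec:toy} treats the easy case of small alphabets. The two theorems
are stated in Section~\ref{sec:main}, where the algorithm is described and
analyzed. The reductions are in the appendix.

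\section{Preliminaries}\label{sec:prelim}

We work with two NFAs $\aut_i=(Q_i,A,I_i,F_i,\delta_i)$, $i=1,2$, with
$Q_i\neq\varnothing$, and we call them \emph{separable} if some PT language
separates $L(\aut_1)$ from $L(\aut_2)$. A \emph{self-loop} is a transition of
the form $(q,a,q)$. The \emph{size} of the input is
\[
N=|A|+|Q_1|+|Q_2|+\text{the number of transitions that are not self-loops.}
\]
Leaving self-loops out only makes upper bounds stronger. A DFA may have
undefined transitions. It is \emph{very weak} if every cycle consists of
self-loops. Running times are for a deterministic random access machine with
words of logarithmic length, and logarithms are in base~$2$.

For $B\subseteq A$, we write $p\xrightarrow{\subseteq B}q$ if some path,
possibly empty, leads from $p$ to $q$ using only letters of $B$. A
\emph{$B$-loop} at $q$ is a path from $q$ to $q$ whose set of letters is
exactly $B$. Thus every state has an $\varnothing$-loop.

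A \emph{pair} is an element $p=(p_1,p_2)$ of $Q_1\times Q_2$. There are two
ways of moving from a pair $p$ to a pair $r$:
\begin{itemize}
\item a \emph{letter step}, if for some letter $a$ we have
  $(p_i,a,r_i)\in\delta_i$ for $i=1,2$;
\item a \emph{jump}, if there are a nonempty $B\subseteq A$ and a pair $q$ such
  that, for $i=1,2$, the state $q_i$ has a $B$-loop and
  $p_i\xrightarrow{\subseteq B}q_i\xrightarrow{\subseteq B}r_i$.
\end{itemize}

\begin{proposition}[\cite{vRZ,PvRZ,CMM}]\label{prop:criterion}
  The automata $\aut_1$ and $\aut_2$ are not separable if and only if some
  sequence of letter steps and jumps, possibly empty, leads from a pair of
  $I_1\times I_2$ to a pair of $F_1\times F_2$.
\end{proposition}

Such a sequence is a common $(\vec u,\vec B)$-path in the terminology
of~\cite{vRZ}.

Let $\omega(a,b,c)$ be the exponent of the product of an $s^a\times s^b$ matrix
by an $s^b\times s^c$ matrix over the rationals, dimensions being rounded up.
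For every $\kappa>\omega(a,b,c)$, Boolean matrices of these formats can be
multiplied in time $O(s^\kappa)$. The function $\omega$ is symmetric, convex,
and at least $a+b$; see~\cite{LR}. For numerical values only, we use
\begin{equation}\label{eq:mm}
  \omega(1,\tfrac12,1)=2,\qquad \omega(1,2,1)\leq\tfrac{25}8 .
\end{equation}
These bounds are from the recent preprints~\cite{Uzn,ABZ}, which build
on~\cite{OAI}. With the older bounds $\omega(1,0.32,1)=2$ from~\cite{VXXZ} and
$\omega(1,2,1)<3.251$ from~\cite{ADVXXZ}, our upper and lower bounds would meet
for $\gamma\leq0.32$, and the general exponent would be below $3.251$.

\section{A toy example: small alphabets}\label{sec:toy}

With few letters, one can afford to try every $B$, as in~\cite{AZ}. It then
suffices to move the two automata one at a time, as Chistikov and
Rino~\cite{CR} do for intersection.

\begin{proposition}\label{prop:small}
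  If both automata have at most $n\leq N$ states, separability can be decided
  in time $O(2^{|A|}nN)$.
\end{proposition}

\begin{proof}
  We build a directed graph containing the pairs among its vertices. Letter
  steps go through vertices of $Q_1\times A\times Q_2$: we put an arc
  $(p_1,p_2)\to(r_1,a,p_2)$ if $(p_1,a,r_1)\in\delta_1$, and an arc
  $(r_1,a,p_2)\to(r_1,r_2)$ if $(p_2,a,r_2)\in\delta_2$. This gives
  $O(n(N+n|A|))$ arcs.

  For each nonempty $B$ we add two copies $p^{B,-}$ and $p^{B,+}$ of every pair
  $p$, with arcs $p\to p^{B,-}$ and $p^{B,+}\to p$. Within each copy, either
  component may follow a transition labeled in $B$ that is not a self-loop.
  Finally, we put an arc $q^{B,-}\to q^{B,+}$ if $q_1$ and $q_2$ both have
  $B$-loops. A state has a $B$-loop exactly when, in the automaton restricted
  to $B$, all letters of $B$ occur in its strongly connected component. Hence
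  each $B$ costs time $O(nN)$. By Proposition~\ref{prop:criterion}, a search
  from $I_1\times I_2$ in this graph decides separability.
\end{proof}

Thus $o(\log N)$ letters allow time $N^{2+o(1)}$. We shall see that
$O(\log N)$ letters already make the problem at least cubic, conditionally.

\section{A fast algorithm for separation by a piecewise testable language}
\label{sec:main}

\subsection*{The results}
Our main theorem is the following.

\begin{theorem}\label{thm:upper}
  Fix $0<\gamma\leq1$ and $\kappa>\omega(1,1+\gamma,\gamma)$. Given two NFAs of
  total size $N$ with $|Q_1|\leq n$ and $|Q_2|\leq n^\gamma$, where $n\geq2$,
  one can decide whether they are separable in time
  \[
    O\bigl(n^{1+\gamma}N\log n+n^{\kappa}\bigr).
  \]
  Without fast matrix multiplication, one can do so in time
  $O(n^{1+\gamma}N\log n+n^{2+2\gamma})$.
\end{theorem}

\begin{corollary}\label{cor:numbers}
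  For every $\eps>0$, separability can be decided in time $O(N^{25/8+\eps})$,
  and combinatorially in time $O(N^4)$. If $|Q_2|\leq N^\gamma$, it can be
  decided in time $O(N^{2+\gamma+\eps})$ when $\gamma\leq1/2$, and in time
  $O(N^{2+\gamma+(2\gamma-1)/8+\eps})$ when $1/2\leq\gamma\leq1$.
\end{corollary}

\begin{proof}
  Take $n=N$. Cutting the longest dimension into pieces shows that
  $\omega(1,1+\gamma,\gamma)\leq\gamma+\omega(1,1,\gamma)$, and by
  \eqref{eq:mm} this is $2+\gamma$ for $\gamma\leq1/2$. For larger $\gamma$,
  use convexity between the bounds $5/2$ at $\gamma=1/2$ and $25/8$ at
  $\gamma=1$.
\end{proof}

For the lower bounds we use restricted inputs. An \emph{$(M,\gamma)$-instance}
consists of two very weak DFAs over at most $4\log M+4$ letters, such that the
number of states and transitions, \emph{self-loops included}, is at most $M$
for $\aut_1$ and at most $M^\gamma$ for $\aut_2$. Its size is $O(M)$.

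\begin{theorem}\label{thm:lower}
  Fix $0<\gamma\leq1$ and $0<\eps<1$. Below, $\nu$ is the number of vertices of
  a graph.
  \begin{enumerate}
  \item\label{it:sat} If separability of $(M,\gamma)$-instances can be decided
    in time $O(M^{2+\gamma-\eps})$, then satisfiability of branching programs,
    and hence of CNF formulas, with $\ell$ variables and size $S\geq\ell$ can be
    decided in time $2^{(1-\eps/3)\ell}S^{O(1)}$.
  \item\label{it:kclique} If it can be decided in time
    $O(M^{2+2\gamma-\eps})$, then for every large enough $k$, a $k$-clique can
    be detected in time $O(\nu^{(1-\eps/5)k})$.
  \item\label{it:4clique} If separability of very weak DFAs of size $N$ can be
    decided in time $O(N^\tau)$, with $\tau\geq2$, then a $4$-clique can be
    detected in time $O(\nu^\tau)$.
  \item\label{it:dense} Let $s\geq2$. If separability of very weak DFAs with at
    most $n$ states each and size at most $n^s$ can be decided in time
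    $O(n^{2+s-\eps})$, then a $4$-clique can be detected in time
    $O(\nu^{4-\eps/(s-1)})$.
  \end{enumerate}
  All four reductions are deterministic and combinatorial.
\end{theorem}

Items~\ref{it:sat} and~\ref{it:kclique} give the lower bounds listed in the
introduction. By items~\ref{it:kclique} and~\ref{it:dense}, neither term of the
combinatorial bound $n^2N\log n+n^4$ can be polynomially improved in the range
where it dominates, under the combinatorial clique hypothesis.
Item~\ref{it:4clique} shows what closing the remaining gap would require: any
exponent below $\omega(1,2,1)$ in terms of $N$ would also beat the classical
$4$-clique algorithm of Eisenbrand and Grandoni~\cite{EG}.

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. We now turn to
Theorem~\ref{thm:upper}, and keep its notation. Note that
$\kappa>2+\gamma$.

\subsection*{The tree of rectangles}
A \emph{rectangle} is a nonempty set of pairs of the form $X=X_1\times X_2$.
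Its \emph{area} is $|X|$. Let $B(X)$ be the set of letters that label, both for
$i=1$ and for $i=2$, a transition of $\aut_i$ with its two ends in $X_i$.
Clearly,
\begin{equation}\label{eq:mono}
  X'\subseteq X\ \Longrightarrow\ B(X')\subseteq B(X).
\end{equation}
Let $G_i(X)$ be the graph on $X_i$ whose edges are the transitions of $\aut_i$
with their two ends in $X_i$ and their label in $B(X)$.

We grow an ordered binary tree of rectangles from the root $Q_1\times Q_2$. If
$G_1(X)$ and $G_2(X)$ are both strongly connected, the node $X$ is a leaf,
which we call a \emph{cell}. Otherwise, we choose $i$ such that $G_i(X)$ is not
strongly connected, and a partition $X_i=Y\sqcup Y'$ into nonempty sets such
that
\begin{equation}\label{eq:cut}
  G_i(X)\text{ has no edge from $Y'$ to $Y$.}
\end{equation}
For instance, $Y'$ can be a strongly connected component with no outgoing edge.
The left child of $X$ is obtained by replacing $X_i$ with $Y$, and the right
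child by replacing it with $Y'$. We say that $X$ is \emph{cut on side $i$}.

The cells partition $Q_1\times Q_2$, and we order them from left to right. The
tree has fewer than $2n^{1+\gamma}$ nodes. Its height is at most $2n$, since
$|X_1|+|X_2|$ decreases along a branch.

For a pair $q$ lying in the cell $C$, put $B(q)=B(C)$ and
\[
  \In_i(q)=\{p\in Q_i\mid p\xrightarrow{\subseteq B(q)}q_i\},\qquad
  \Out_i(q)=\{r\in Q_i\mid q_i\xrightarrow{\subseteq B(q)}r\}.
\]
Let $\Gamma$ be the directed graph on $Q_1\times Q_2$ with the following arcs:
\begin{itemize}
\item a \emph{letter arc} $p\to r$ for every letter step from $p$ to $r\neq p$;
\item an \emph{entry arc} $p\to q$ for every $p\in\In_1(q)\times\In_2(q)$;
\item an \emph{exit arc} $q\to r$ for every $r\in\Out_1(q)\times\Out_2(q)$.
\end{itemize}
We call a pair \emph{reachable} if it can be reached in $\Gamma$ from
$I_1\times I_2$. The algorithm rests on three statements.

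\begin{proposition}\label{prop:graph}
  The automata are separable if and only if no pair of $F_1\times F_2$ is
  reachable. Moreover, there is an arc from any pair to any other pair of the
  same cell, and no arc goes from a cell to an earlier cell.
\end{proposition}

\begin{proposition}\label{prop:build}
  The tree, the sets $\In_i(q)$ and $\Out_i(q)$, and the list of letter arcs
  can be computed in time $O(n^{1+\gamma}N\log n)$.
\end{proposition}

\begin{proposition}\label{prop:reach}
  From these data, the reachable pairs can be computed in time
  $O(n^{1+\gamma}N+n^\kappa)$.
\end{proposition}

Together they prove the first bound of Theorem~\ref{thm:upper}. For the second,
replace Proposition~\ref{prop:reach} by an ordinary search in $\Gamma$, which
has $O(n^{2+2\gamma})$ arcs.

We begin with two properties of the tree.

\begin{lemma}\label{lem:convex}
  Let $X$ be a node and $i\in\{1,2\}$. A path of $\aut_i$ with both ends in
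  $X_i$ and all labels in $B(X)$ stays in $X_i$.
\end{lemma}

\begin{proof}
  This is trivial at the root. Assume it for $X$, and consider a child $X'$ and
  a path with both ends in $X'_i$ and labels in $B(X')$. By~\eqref{eq:mono} and
  the assumption, it is a path of $G_i(X)$. If $X'_i=X_i$, we are done.
  Otherwise $X'_i$ is $Y$ or $Y'$, and a path that leaves this set and returns
  to it uses an edge from $Y'$ to $Y$. This is excluded by~\eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:max}
  For every pair $q$, the set $B(q)$ is the greatest $B\subseteq A$ such that
  $q_1$ and $q_2$ both have $B$-loops.
\end{lemma}

\begin{proof}
  Let $C$ be the cell of $q$. The graph $G_i(C)$ is strongly connected, and its
  set of labels is exactly $B(C)$. So $q_i$ has a $B(C)$-loop.

  Conversely, fix $B$-loops at $q_1$ and $q_2$. We show that, for every node $X$
  on the branch from the root to $C$, they stay in $X_1$ and $X_2$
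  respectively. This holds at the root. If it holds at $X$, then
  $B\subseteq B(X)$, so the loops are closed paths of $G_1(X)$ and $G_2(X)$.
  By~\eqref{eq:cut}, such a path cannot meet both $Y$ and $Y'$. The property
  therefore passes to the child containing $q$. At $X=C$ it gives
  $B\subseteq B(C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
  Consider a jump from $p$ to $r$, through $q$ and with alphabet $B$.
  Lemma~\ref{lem:max} gives $B\subseteq B(q)$, so $p\to q$ is an entry arc and
  $q\to r$ is an exit arc. Conversely, an entry arc $p\to q$ is a jump through
  $q$ with alphabet $B(q)$, unless $B(q)=\varnothing$, in which case $p=q$. The
  same holds for exit arcs. The first assertion now follows from
  Proposition~\ref{prop:criterion}.

  If $p$ and $q$ lie in the same cell $C$, then $p\to q$ is an entry arc,
  because both graphs $G_i(C)$ are strongly connected.

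  Finally, suppose that an arc $p\to r$ goes from a cell to an earlier one. Let
  $X$ be the lowest common ancestor of these cells, and suppose that it is cut
  on side $i$. Then $p_i\in Y'$ and $r_i\in Y$. We claim that
  $p_i\xrightarrow{\subseteq B(X)}r_i$. For a letter arc, its letter belongs to
  $B(X)$ since $p,r\in X$. For an entry or exit arc, the claim holds because
  $B(r)$ and $B(p)$ are contained in $B(X)$, by~\eqref{eq:mono}. By
  Lemma~\ref{lem:convex}, we obtain a path of $G_i(X)$ from $Y'$ to $Y$, which
  contradicts~\eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
  There are at most $2n|A|$ self-loops, so the input is read in time $O(nN)$.
  At each node $X$ we keep, for each $i$ and each letter $a$, the number of
  states of $X_i$ with a self-loop labeled $a$. Given these counters, $B(X)$ is
  found in time $O(N)$ by scanning the other transitions. Self-loops do not
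  affect strong connectivity, so Tarjan's algorithm finds a cut, or certifies
  that $X$ is a cell, in time $O(N)$.

  When $X_i$ is cut into $Y$ and $Y'$, we compute the counters of the smaller
  part from scratch, and those of the other part by subtraction. This takes
  time $O(|A|\min(|Y|,|Y'|))$, and $\min(|Y|,|Y'|)$ is at most the area of the
  smaller child. Each pair belongs to the smaller child at no more than
  $2\log n$ nodes, since the area is at least halved each time. So the tree is
  built in time $O(n^{1+\gamma}N\log n)$. Within this time, we also record at
  each node the ranks of the first and last cells below it.

  Each set $\In_i(q)$ or $\Out_i(q)$ is obtained as a bit vector by one graph
  search that ignores self-loops, in time $O(N)$.

  A letter arc comes from two transitions with the same label, which are not
  both self-loops. If the transition of $\aut_1$ is not a self-loop, there are
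  at most $N$ choices for it, and then at most $|Q_2|^2$ for the other one.
  Otherwise there are at most $N$ choices for the transition of $\aut_2$, and
  then at most $|Q_1|$ for the self-loop. After grouping transitions by label,
  we thus list all letter arcs in time $O(N(n^{2\gamma}+n))=O(n^{1+\gamma}N)$.
\end{proof}

\subsection*{Reachability by matrix products}
An \emph{interval} is a nonempty union of consecutive cells. A small interval
may meet all rows and all columns of $Q_1\times Q_2$, so the smallest rectangle
containing it can be far too large. A few rectangles do much better.

\begin{lemma}\label{lem:cover}
  An interval $J$ with $t$ pairs is contained in a union of $O(\log n)$
  rectangles, each of area at most $2t$. These can be found in time
  $O(n\log n)$.
\end{lemma}

\begin{proof}
  We use the first and last cells of $J$ as two of the rectangles. Consider the
  two branches from the root to these cells. If $D$ is any other cell of $J$,
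  let $H$ be its highest ancestor that lies on neither branch (possibly $D$
  itself). The cells below $H$ are consecutive, include $D$, and exclude the
  two extreme cells of $J$. Hence $H\subseteq J$. Moreover, $H$ is the sibling
  of a node on one of the two branches.

  It is therefore enough to fix one branch and one side, say side $1$, and to
  cover those siblings of nodes of the branch that are contained in $J$ and
  result from a cut on side~$1$. List them from top to bottom as
  \[
    Y^1\times Z^1,\ \dots,\ Y^m\times Z^m .
  \]
  Each $Y^j$ is removed from the first side when the branch moves down, so the
  $Y^j$ are pairwise disjoint. The second side can only shrink, so
  $Z^1\supseteq\dots\supseteq Z^m$.

  Group the indices $j$ by the value of $\lfloor\log|Z^j|\rfloor$. There are at
  most $1+\log n$ groups. If $g$ is a group with least index $j_0$, the
  rectangle $\bigl(\bigcup_{j\in g}Y^j\bigr)\times Z^{j_0}$ covers all members
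  of the group. Its area is at most
  \[
    \sum_{j\in g}|Y^j|\cdot2|Z^j|\leq2t,
  \]
  since these members are disjoint subsets of $J$. Side $2$ is symmetric.
  Following the two branches takes time $O(n)$, and so does writing down the
  two sides of each rectangle.
\end{proof}

\begin{lemma}\label{lem:push}
  Given an interval $J$ with $t$ pairs and a set $R\subseteq J$, one can find
  all pairs of $J$ that receive an entry or exit arc from $R$ in time
  $O(t\,n^{\kappa-1-\gamma}\log n)$.
\end{lemma}

\begin{proof}
  Let $Z=Z_1\times Z_2$ be one of the rectangles given by
  Lemma~\ref{lem:cover}, and put $a=|Z_1|$ and $b=|Z_2|$. Thus $a\leq n$,
  $b\leq n^\gamma$ and $ab\leq2t$. We treat the exit arcs that end in $Z$ and
  the entry arcs that start in $Z$. As the rectangles cover $J$, this accounts
  for all the required arcs.

  Define Boolean matrices $E_i$ and $D_i$ with rows indexed by $J$ and columns
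  indexed by $Z_i$, and $W$ with rows indexed by $Z_1$ and columns by $Z_2$:
  \begin{align*}
    E_i[q,r]=1&\iff q\in R\text{ and }r\in\Out_i(q),\\
    D_i[q,p]=1&\iff p\in\In_i(q),\\
    W[p_1,p_2]=1&\iff(p_1,p_2)\in R .
  \end{align*}
  A pair $(r_1,r_2)\in Z$ receives an exit arc from $R$ if and only if
  $(E_1^{\mathsf T}E_2)[r_1,r_2]=1$. A pair $q\in J$ receives an entry arc from
  $R\cap Z$ if and only if the rows of index $q$ in $D_1W$ and in $D_2$ have a
  $1$ in the same column. Apart from these two products, the work takes time
  $O(tn)$, which is within the bound since $\kappa-1-\gamma>1$.

  Both products have dimensions $a$, $t$ and $b$, in some order. Let
  $s=\min(a,b^{1/\gamma})$, so that $s\leq a$, $s^\gamma\leq b$ and
  $s^{1+\gamma}\leq2t$. Cut the three dimensions into blocks of lengths
  $\lceil s\rceil$, $\lceil s^{1+\gamma}\rceil$ and $\lceil s^\gamma\rceil$
  respectively, padding with zeros. A product of blocks takes time
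  $O(s^\kappa)$, so the total is of order
  \[
    \frac as\cdot\frac t{s^{1+\gamma}}\cdot\frac b{s^\gamma}\cdot s^\kappa
    =t\,a\,b\,s^{\kappa-2-2\gamma}.
  \]
  If $s=a$, this equals $t\,b\,a^{\kappa-1-2\gamma}$. If $s^\gamma=b$, it equals
  $t\,a\,s^{\kappa-2-\gamma}$. The exponents $\kappa-1-2\gamma$ and
  $\kappa-2-\gamma$ are positive, and $s\leq a\leq n$. In both cases the total
  is therefore at most $t\,n^{\kappa-1-\gamma}$. Summing over the $O(\log n)$
  rectangles proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
  We mark the pairs of $I_1\times I_2$ and call $\Explore(Q_1\times Q_2)$. The
  procedure $\Explore(J)$ does nothing if $J$ is empty. Otherwise, it chooses a
  \emph{median} cell $C$ of the interval $J$, such that the part $J^-$ of $J$
  before $C$ and the part $J^+$ after $C$ each have at most $|J|/2$ pairs. It
  then proceeds as follows.
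  \begin{enumerate}
  \item\label{st:left} Call $\Explore(J^-)$. Then mark all pairs of $J$ that
    receive an entry or exit arc from a marked pair of $J^-$.
  \item\label{st:mid} \emph{Treat} $C$: if it contains a marked pair, mark all
    pairs of $C$, all pairs that receive a letter arc from $C$, and all pairs
    of $J$ that receive an entry or exit arc from $C$.
  \item Call $\Explore(J^+)$.
  \end{enumerate}
  Each cell is treated exactly once, and cells are treated in increasing order.

  Any two pairs of a cell are joined by an arc, so only reachable pairs get
  marked. Conversely, we show by induction on the order of cells that, if $C$
  contains a reachable pair, then $C$ contains a marked pair when its treatment
  begins. All of $C$ is then marked.

  This is clear if $C$ meets $I_1\times I_2$. Otherwise, some arc $p\to r$
  enters $C$ from a reachable pair $p$ of another cell $D$. By
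  Proposition~\ref{prop:graph}, $D$ precedes $C$. By induction, all of $D$ is
  marked when $D$ is treated. If $p\to r$ is a letter arc, $r$ is marked at
  that moment. Otherwise, consider the deepest call $\Explore(J)$ whose interval
  contains both $D$ and $C$. These cells are not both in $J^-$, nor both in
  $J^+$. So either $D\subseteq J^-$ and $C\not\subseteq J^-$, and $r$ is marked
  at the end of step~\ref{st:left}; or $D$ is the median and $C\subseteq J^+$,
  and $r$ is marked in step~\ref{st:mid}. In both cases this happens before $C$
  is treated.

  Each letter arc is examined at most once, which costs $O(n^{1+\gamma}N)$ in
  total. Apart from this and from its recursive calls, $\Explore(J)$ takes time
  $O(|J|\,n^{\kappa-1-\gamma}\log n)$ by Lemma~\ref{lem:push}. The recursion has
  depth $O(\log n)$, and the intervals at a given depth are disjoint, so these
  costs add up to $O(n^\kappa\log^2n)$. Since $\kappa$ is any number greater
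  than $\omega(1,1+\gamma,\gamma)$, running the argument with a slightly
  smaller value removes the factor $\log^2n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{Automata allowing a single useful jump}
In all our reductions, the automata first read a common word, and then have to
finish with one jump. For a state $f$, let $\Lambda(f)$ be the set of labels of
its self-loops.

\begin{lemma}\label{lem:onejump}
  Let $A=H\sqcup T$, and let $T_1,T_2$ be disjoint subsets of $T$. Assume that:
  \begin{itemize}
  \item in both automata, every transition leaving a final state is a self-loop
    labeled in $T$;
  \item $\aut_1$ has no cycle through a non-final state, and the cycles of
    $\aut_2$ through non-final states only use letters of $H$;
  \item $L(\aut_i)\subseteq H^*T_iT^*$ for $i=1,2$.
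  \end{itemize}
  Then the automata are not separable if and only if there exist final states
  $f_1,f_2$, a word $u\in H^*$, and words
  $v_1,v_2\in(\Lambda(f_1)\cap\Lambda(f_2))^*$, such that $uv_i$ leads from an
  initial state to $f_i$ in $\aut_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
  Suppose that such words exist. Then $B=\Lambda(f_1)\cap\Lambda(f_2)$ is
  nonempty, since $uv_1$ contains a letter of $T$. Letter steps along $u$,
  followed by a jump with alphabet $B$, lead to $(f_1,f_2)$. So
  Proposition~\ref{prop:criterion} applies.

  Conversely, take a sequence given by Proposition~\ref{prop:criterion}. The two
  languages are disjoint, so it contains a jump. Let the first jump go through
  $q$ with alphabet $B$, and let $u$ be the word read before it. There are
  $v_i\in B^*$ such that $uv_i$ leads from an initial state to $q_i$. As $q_1$
  has a $B$-loop and $B\neq\varnothing$, it is final, and $B\subseteq T$. Then
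  $q_2$ is final as well, and $B\subseteq\Lambda(q_1)\cap\Lambda(q_2)$. Lastly,
  $uv_i\in L(\aut_i)$ for both $i$, so a first letter of $T$ in $u$ would belong
  to $T_1\cap T_2$. Hence $u\in H^*$.
\end{proof}

\subsection{Branching programs}
A \emph{branching program} is a directed acyclic graph with a start node, an
accepting sink and a rejecting sink. Every node other than the sinks is labeled
by a Boolean variable and has two outgoing edges, labeled $0$ and $1$. An
assignment satisfies the program if the path that it selects from the start
node ends in the accepting sink. The size is the number of nodes. A CNF formula
is easily turned into a branching program of linear size.

\begin{lemma}\label{lem:bp}
  Let $X_1,X_2,Y_1,Y_2$ be disjoint sets of variables, and put $Y=Y_1\cup Y_2$
  and $\ell_i=\max(|X_i|,|Y_i|)$. Let $\pi_0$ be a branching program over
  $X_1\cup X_2$ and, for $i=1,2$, let $\pi_i$ be one over $X_i\cup Y$. Let $S$
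  bound the three sizes and the total number of variables.

  In time $(2^{\ell_1}+2^{\ell_2})S^{O(1)}$, one can build very weak DFAs
  $\aut_1,\aut_2$ over $2|Y|+4$ letters, where $\aut_i$ has $O(2^{\ell_i}S)$
  states and transitions, that are not separable if and only if some assignment
  satisfies $\pi_0$, $\pi_1$ and $\pi_2$.
\end{lemma}

\begin{proof}
  Let $H=\{0,1\}$, let $T$ consist of two letters $c_1,c_2$ and of the literals
  $y,\neg y$ for $y\in Y$, and let $T_i=\{c_i\}$. The automaton $\aut_i$ works
  in four phases.
  \begin{enumerate}
  \item It reads $|X_1|+|X_2|$ letters of $H$, viewed as an assignment of
    $X_1\cup X_2$, and stores the restriction $\xi_i$ of this assignment to
    $X_i$.
  \item It walks through $\pi_0$. At a node labeled $x$, it reads a letter
    $b\in H$ and follows the edge $b$. If $x\in X_i$, only $b=\xi_i(x)$ is
    allowed. At the accepting sink, it reads $c_i$ and moves to the start node
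    of $\pi_i$.
  \item It walks through $\pi_i$. At a node labeled $x\in X_i$, it reads $c_1$
    and follows the edge $\xi_i(x)$. At a node labeled $y\in Y$, it either reads
    $y$ and follows the edge $1$, or reads $\neg y$ and follows the edge $0$. At
    the accepting sink, it reads $c_1$ and forgets $\xi_i$.
  \item It reads $|Y_i|$ letters among $c_1,c_2$, viewed as an assignment
    $\eta_i$ of $Y_i$, and reaches a final state $f_i(\eta_i)$.
  \end{enumerate}
  Rejecting sinks have no outgoing transition. The state $f_i(\eta_i)$ has
  self-loops labeled by $c_1$, by $c_2$, by the literals over $Y_i$ that are
  true under $\eta_i$, and by all literals over $Y_{3-i}$.

  A state consists of one of $O(S)$ positions and at most $\ell_i$ stored bits.
  Non-final states have at most two outgoing transitions, and there are
  $2^{|Y_i|}$ final states with $O(S)$ self-loops each. This gives the size
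  bounds. The automata are very weak DFAs satisfying the hypotheses of
  Lemma~\ref{lem:onejump}.

  The set $B=\Lambda(f_1(\eta_1))\cap\Lambda(f_2(\eta_2))$ consists of $c_1$,
  $c_2$ and the literals that are true under $\eta=\eta_1\cup\eta_2$. A word
  $u\in H^*$ takes both automata to the accepting sink of $\pi_0$ exactly when
  it consists of an assignment $\xi_1\cup\xi_2$ satisfying $\pi_0$, followed by
  the labels of the path that this assignment selects. Indeed, both automata
  follow the same path, and each edge is checked by one of them. From there,
  $\aut_i$ can reach $f_i(\eta_i)$ with letters of $B$ exactly when
  $\xi_i\cup\eta$ satisfies $\pi_i$, because $B$ contains precisely one literal
  for each variable of $Y$. We conclude by Lemma~\ref{lem:onejump}.
\end{proof}

Lemma~\ref{lem:bp} encodes triangle detection in a succinctly described
tripartite graph, whose parts are the assignments of $X_1$, of $X_2$ and of
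$Y$. When $|X_i|=|Y_i|$, the third part has as many vertices as the product of
the first two. This is the format of the matrix product in
Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,\ref{it:sat}]
  Let $h=\lceil\ell/(2+\gamma)\rceil$. Split the variables of the given program
  into $X_1$ and $Y_1$, with at most $h$ variables each, and $Y_2$, with at most
  $\lceil\gamma h\rceil\leq h$. Let $X_2=\varnothing$. Apply
  Lemma~\ref{lem:bp} with the given program as $\pi_1$, and with $\pi_0$ and
  $\pi_2$ always accepting. We get an $(M,\gamma)$-instance with
  $M=K2^hS^{1/\gamma}$, for a constant $K\geq1$ depending only on $\gamma$. It
  is built and solved in time $2^{(2+\gamma-\eps)h}S^{O(1)}$, which is at most
  $2^{(1-\eps/3)\ell}S^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,\ref{it:kclique}]
  We describe $k$ vertices by $k$ blocks of $\lceil\log\nu\rceil$ variables. Let
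  $h=\lceil k/(2+2\gamma)\rceil$. Distribute the blocks so that $X_1$ and $Y_1$
  receive at most $h$ each, and $X_2$ and $Y_2$ at most $\lceil\gamma h\rceil$
  each. A decision tree of size $O(\nu^2)$ tests whether two given blocks
  encode adjacent, hence distinct, vertices. Any two blocks lie together in
  $X_1\cup X_2$, in $X_1\cup Y$ or in $X_2\cup Y$. By chaining the trees, we
  obtain programs $\pi_0,\pi_1,\pi_2$ of size $O(\nu^2)$ that are simultaneously
  satisfiable if and only if there is a $k$-clique.

  Lemma~\ref{lem:bp} gives automata with $O(\nu^{h+2})$ and
  $O(\nu^{\gamma h+3})$ states and transitions. They form an
  $(M,\gamma)$-instance with $M=K\nu^{h+3/\gamma}$, where $K\geq2^h$ depends
  only on $k$ and $\gamma$. It is built and solved in time
  $O(\nu^{(1-\eps/4)k+d})$, where $d$ depends only on $\gamma$. This is
  $O(\nu^{(1-\eps/5)k})$ once $k\geq20d/\eps$.
\end{proof}

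\subsection{Cliques with four vertices}
By taking four copies of the vertex set, we may assume that the graph is
$4$-partite, with parts $V_1,\dots,V_4$ of $\nu$ vertices each. Let
$T=V_1\cup\dots\cup V_4$, and let $\Delta(z)\subseteq T$ consist of the vertex
$z$ and its neighbors. For $x\in V_1$, $y\in V_2$, $z\in V_3$ and $z'\in V_4$,
the set $\{x,y,z,z'\}$ is a clique if and only if
\begin{equation}\label{eq:clique}
  x\text{ is adjacent to }y\quad\text{and}\quad
  \{x,y,z,z'\}\subseteq\Delta(z)\cap\Delta(z').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,\ref{it:4clique}]
  Let $H$ contain a new letter $\bar x$ for each $x\in V_1\cup V_2$. Write
  $\bar V_2=\{\bar y\mid y\in V_2\}$, and for $y\in V_2$, let
  $H_y=\{\bar x\mid x\in V_1\cap\Delta(y)\}$. Consider
  \[
    L_1=\bigcup_{x\in V_1,\ z\in V_3}\bar V_2\,\bar x\,x\,z\,\Delta(z)^*,
    \qquad
    L_2=\bigcup_{y\in V_2,\ z'\in V_4}\bar y\,H_y^*\,y\,z'\,\Delta(z')^* .
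  \]
  A very weak DFA for $L_1$ has one state for each $x$, one final state for
  each $z$, and three more states. One for $L_2$ has one state for each $y$,
  with self-loops labeled by $H_y$, one final state for each $z'$, and two more
  states. Only $O(\nu)$ transitions are not self-loops. So $N=O(\nu)$, and the
  construction takes time $O(\nu^2)$.

  Lemma~\ref{lem:onejump} applies with $T_1=V_1$ and $T_2=V_2$. The word $u$ must
  be $\bar y\bar x$ with $x$ adjacent to $y$. The words $v_1$ and $v_2$ must
  begin with $xz$ and $yz'$, and may stop there. So the automata are not
  separable exactly when~\eqref{eq:clique} has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\,\ref{it:dense}]
  Let $m=\lceil\nu^{1/(s-1)}\rceil\leq\nu$. Cut each of $V_1$, $V_3$ and $V_4$
  into $\lceil\nu/m\rceil$ pieces of at most $m$ vertices. For each of the
  $O(\nu^3/m^3)$ choices of three pieces, restrict the graph to these pieces
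  and $V_2$, and consider
  \[
    L_1=\bigcup_{\substack{x\in V_1,\ y\in V_2\cap\Delta(x)\\ z\in V_3}}
    x\,y\,z\,\Delta(z)^*,\qquad
    L_2=\bigcup_{z'\in V_4}z'\,\Delta(z')^* .
  \]
  Since $x$ and $y$ can be forgotten once $y$ is read, these languages have very
  weak DFAs with $O(m)$ states and size $O(m\nu)=O(m^s)$, built in time
  $O(m\nu)$. By Lemma~\ref{lem:onejump} with $H=\varnothing$, $T_1=V_1$ and
  $T_2=V_4$, they are not separable exactly when~\eqref{eq:clique} has a
  solution in the restricted graph. Each instance is solved in time
  $O(m^{2+s-\eps})=O(m^{3-\eps}\nu)$. The total time is
  $O(\nu^4m^{-\eps})=O(\nu^{4-\eps/(s-1)})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} A.~Abboud, A.~Backurs and V.~Vassilevska Williams.
If the current clique algorithms are optimal, so is Valiant's parser.
\emph{SIAM J. Comput.} 47(6), 2018.

\bibitem{AHVW} A.~Abboud, T.~D.~Hansen, V.~Vassilevska Williams and R.~Williams.
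Simulating branching programs with edit distance and friends. In \emph{STOC},
2016.

\bibitem{ADVXXZ} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu and
R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{SODA},
2025.

\bibitem{AZ} J.~Almeida and M.~Zeitoun. The pseudovariety $\mathsf J$ is
hyperdecidable. \emph{RAIRO Theor. Inform. Appl.} 31(5):457--482, 1997.

\bibitem{ABZ} A.~Amanov, M.~van den Berg and J.~Zuiddam. Multiplying matrices
via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{CR} D.~Chistikov and N.~Rino. Intersecting dense automata.
arXiv:2605.20421, 2026.

\bibitem{Cygan} M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof,
Y.~Okamoto, R.~Paturi, S.~Saurabh and M.~Wahlstr\"om. On problems as hard as
CNF-SAT. \emph{ACM Trans. Algorithms} 12(3), 2016.

\bibitem{CMM} W.~Czerwi\'nski, W.~Martens and T.~Masopust. Efficient
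separability of regular languages by subsequences and suffixes. In
\emph{ICALP}, LNCS 7966, pages 150--161, 2013.

\bibitem{EG} F.~Eisenbrand and F.~Grandoni. On the complexity of fixed parameter
clique and dominating set. \emph{Theoret. Comput. Sci.} 326, 2004.

\bibitem{EL} E.~A.~Emerson and C.-L.~Lei. Modalities for model checking:
branching time logic strikes back. \emph{Sci. Comput. Programming} 8, 1987.

\bibitem{LR} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular
matrix multiplication. \emph{Theoret. Comput. Sci.} 23, 1983.

\bibitem{Mas} T.~Masopust. Separability by piecewise testable languages is
PTime-complete. \emph{Theoret. Comput. Sci.} 711, 2018.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez,
M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650,
2026.

\bibitem{OAI} OpenAI. An upper bound of $9/4$ for the matrix multiplication
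exponent. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PvRZ} T.~Place, L.~van Rooijen and M.~Zeitoun. Separating regular
languages by piecewise testable and unambiguous languages. In \emph{MFCS}, LNCS
8087, pages 729--740, 2013.

\bibitem{vRZ} L.~van Rooijen and M.~Zeitoun. The separation problem for regular
languages by piecewise testable languages. arXiv:1303.2143, 2013.

\bibitem{Simon} I.~Simon. Piecewise testable events. In \emph{Automata Theory
and Formal Languages, 2nd GI Conference}, pages 214--222, 1975.

\bibitem{Unp} \emph{Unpredictability in fine-grained complexity: the linear and
quasilinear witness hypotheses}. arXiv:2612.19657, 2026.

\bibitem{Uzn} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial
products. arXiv:2610.10494, 2026.

\bibitem{Val} L.~G.~Valiant. General context-free recognition in less than cubic
time. \emph{J. Comput. System Sci.} 10, 1975.

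\bibitem{VXXZ} V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou. New bounds for
matrix multiplication: from alpha to omega. In \emph{SODA}, 2024.

\bibitem{Weh} M.~Wehar. \emph{On the complexity of intersection non-emptiness
problems}. PhD thesis, University at Buffalo, 2017.

\bibitem{Wil} R.~Williams. A new algorithm for optimal 2-constraint satisfaction
and its implications. \emph{Theoret. Comput. Sci.} 348, 2005.

\end{thebibliography}

\end{document}
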